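\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Real}{\mathbb R}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\flN}[1]{\lfloor #1 \rfloor_N}

\title{Approximating reachability-price games on timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A reachability-price game is played on a timed automaton whose locations
charge for time at integer rates; Min tries to reach a final location
cheaply and Max opposes her. Jurdzi\'nski and Trivedi solved the case in
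which all rates are~$1$ in exponential time, with no non-Zenoness
assumption. This paper determines the non-negative rates to which their
theorem extends. For arbitrary positive rates, where the exact value problem
is undecidable, the value can be approximated to any precision in
exponential time. The same holds for time-bounded games with prices of
either sign, which improves the 4-EXPTIME bound of Vialard and Ouaknine.
Both problems are EXPTIME-hard. If the rate~$0$ is allowed, approximation is
impossible: for games with rates $0$ and~$1$, no algorithm distinguishes
value~$0$ from value~$1$. Inapproximability was previously known only in the
presence of negative prices.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems by means of a finite
control and finitely many real-valued clocks. When the locations are divided
between a controller Min and an environment Max, optimal control becomes a
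zero-sum game. The simplest payoff is the time that passes before a final
location is reached. Asarin and Maler~\cite{AM99} solved these
\emph{reachability-time games} on strongly non-Zeno automata. Jurdzi\'nski
and Trivedi~\cite{JT07} removed that restriction and proved the problem
EXPTIME-complete.

In a \emph{reachability-price game}, also called a weighted timed game, each
location charges for time at its own rate and each action has a price. The
value is computable for one clock~\cite{BLMR06,MPR25}, and under a strong
non-Zenoness condition on prices~\cite{ABM04,BCFL04}. In general, comparing
the value with a threshold is undecidable~\cite{BJM15}, even with two
clocks, non-negative prices and bounded time~\cite{GOVW}.

One therefore asks for approximations. These can be computed if the price of
every cycle is either zero or bounded away from zero in a suitable
sense~\cite{BJM15,BMR18}. Vialard and Ouaknine~\cite{VO26} recently gave a
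4-EXPTIME approximation algorithm for games whose plays have bounded
duration. On the negative side, Guilmant and Ouaknine~\cite{GO24} showed
that approximation is unsolvable when prices of both signs are allowed. To
our knowledge, it has remained open whether all games with non-negative
prices can be approximated.

\paragraph{Our contribution.}

We extend the exponential upper bound of~\cite{JT07} from the rate~$1$ to
all positive rates, again without any non-Zenoness assumption. The values of
all states are computed to within~$\eps$, with $\eps$ and all constants
written in binary. For general positive rates the error cannot be removed.
When all rates are~$1$ it can be removed by rounding, and we recover the
upper bound of~\cite{JT07} for exact values. The algorithm also handles
time-bounded games with arbitrary integer prices. For these it lowers the
4-EXPTIME bound of~\cite{VO26} to EXPTIME, which is optimal.

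The algorithm rests on a sampling theorem. Within a fixed time horizon,
charging the current rate only at multiples of $1/N$ changes the value by
$O(1/\sqrt N)$. This holds although the players know the sampling instants
and may move arbitrarily often between them. The bound does not depend on
the number of locations.

We then show that positivity of the rates is necessary. From a two-counter
machine we construct a game with ten clocks, rates $0$ and~$1$, and no
action prices, whose value is $0$ if the machine halts and $1$ otherwise.
Thus a reachability-time game can become inapproximable as soon as the time
spent in some locations is not counted. This answers the question about
non-negative prices in the negative.

\paragraph{Related and future work.}

The closest algorithm, that of~\cite{VO26}, bounds the convergence rate of
value iteration. Ours solves one finite game, using a result of Brihaye et
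al.~\cite{BGHM17}. Regions of finer granularity were used for approximation
in~\cite{BJM15,BMR18}, and digitization of timed runs goes back
to~\cite{HMP92}. The maps that we call warps are the timed automorphisms
used, for example, in~\cite{BL12}. Our rounding rule is the greedy rule of
vector balancing games~\cite{Spe77}, and the square-root error was suggested
by the estimate of Crandall and Liggett for nonlinear
semigroups~\cite{CL71}.

Our reduction uses two standard devices: storing a number in a clock that
wraps around~\cite{HKPV98}, and using prices to let one player check the
other's simulation of a counter machine~\cite{BBR05,BBM06,BJM15,GOVW}. In
those reductions the gap between the two possible outcomes is not bounded
away from zero. We obtain a constant gap from checks that can be repeated
for free, together with a simulation that tolerates a constant-factor error
in every step.

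We have not minimized the number of clocks in the reduction.
Approximability with non-negative prices and two to nine clocks is not
settled here.

\section{Reachability-price games}
\label{sec:games}

\paragraph{Priced timed automata.}

Let $C$ be a set of $n \geq 1$ clocks and let $k \geq 1$ be an integer. As
in~\cite{JT07}, clocks are bounded: a \emph{valuation} is a function
$\nu : C \to [0,k]$. A \emph{constraint} is a conjunction of conditions
$c \bowtie i$ and $c - c' \bowtie i$, where $c, c' \in C$, $i \in \Int$,
$|i| \leq k$, and ${\bowtie} \in \{<,\leq,=,\geq,>\}$.

A \emph{reachability-price game} $\Gamma$ has a finite set $L$ of locations,
each owned by Min or by Max and each with a constraint called its invariant.
Some locations are \emph{final}. It also has a finite set $A$ of actions,
each with a source location, a target location, a constraint called its
guard, and a set of clocks to reset. A function $\pi : L \cup A \to \Int$
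gives the \emph{rate} of each location and the \emph{price} of each action.
We put $W = \max(1, \max|\pi|)$. We say that $\Gamma$ is \emph{positive} if
all rates are at least~$1$ and all action prices are at least~$0$. Numbers
are written in binary, and $|\Gamma|$ is the size of the description.

A \emph{state} is a pair $(\ell,\nu)$ such that the valuation $\nu$
satisfies the invariant of~$\ell$. A \emph{move} $(d,a)$ waits $d \geq 0$
time units and then performs the action~$a$, which sets its clocks to zero
and passes to its target. The move is \emph{legal} in $(\ell,\nu)$ if $a$
has source~$\ell$, the pair $(\ell,\nu+d')$ is a state for all
$d' \in [0,d]$, the guard holds in $\nu+d$, and the result is a state. The
final zones of~\cite{JT07} reduce to final locations by splitting each
action according to whether it leads into the zone.

\paragraph{Strategies.}

A \emph{run} is a sequence of legal moves from a given state, none of them
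made from a final location. A \emph{play} is a run that is infinite or
cannot be extended. A \emph{strategy} for a player selects a legal move
after every finite run that can be extended and ends in a location of that
player. A state $s$ and strategies $\mu$ for Min and $\chi$ for Max
determine a play $\rho(s,\mu,\chi)$.

Suppose that a play $\rho$ reaches a final location after $p$ moves, and
that its $i$-th move leaves $\ell_i$ by the action $a_i$ at time~$t_i$,
where $t_0 = 0$. Its \emph{price} is
\begin{equation}
\label{eq:price}
P(\rho) = \sum_{i=1}^{p} \big( \pi(\ell_i)(t_i - t_{i-1}) + \pi(a_i) \big).
\end{equation}
All other plays have price~$\infty$. For an integer \emph{horizon}
$H \geq 1$, we put $P^H(\rho) = P(\rho)$ if $\rho$ reaches a final location
at a time $t_p \leq H$, and $P^H(\rho) = \infty$ otherwise.

\paragraph{Value of a reachability-price game and its approximation.}

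\begin{proposition}[Determinacy]
\label{prop:det}
Let $Q$ map plays to $\Real \cup \{\infty\}$, with $Q(\rho) = \infty$ for
every infinite play~$\rho$. Then
$\inf_\mu \sup_\chi Q(\rho(s,\mu,\chi)) =
 \sup_\chi \inf_\mu Q(\rho(s,\mu,\chi))$
for every state~$s$.
\end{proposition}

We write $\Val(s)$ for this common value when $Q = P$, and $\Val^H(s)$ when
$Q = P^H$. An \emph{$\eps$-approximation} of a finite value is a rational
number within $\eps$ of it. The values $\pm\infty$ must be reported exactly.
Our main results are the following two theorems, proved in
Sections~\ref{sec:complexity} and~\ref{sec:inapprox}.

\begin{theorem}[Approximation in exponential time]
\label{thm:main}
Given a game $\Gamma$ and a rational $\eps > 0$ in binary, each of the
following can be computed in exponential time, as one finite table for all
the states concerned.
\begin{enumerate}
\item[(a)] If $\Gamma$ is positive, an $\eps$-approximation of $\Val(s)$ for
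  every state~$s$.
\item[(b)] If $\Gamma$ is positive and all rates are~$1$, an exact formula
  for $\Val(s)$ for every state~$s$.
\item[(c)] For arbitrary integer rates and prices, an $\eps$-approximation
  of $\Val(s)$ for every state $s$ from which the durations of runs are
  bounded.
\end{enumerate}
Each of the three problems is EXPTIME-hard already for two clocks.
\end{theorem}

\begin{theorem}[Inapproximability with rates $0$ and $1$]
\label{thm:inapprox}
From a two-counter machine one can compute a game with ten clocks, all rates
in $\{0,1\}$ and all action prices~$0$, and a state $s$ with all clocks
zero, such that $\Val(s) = 0$ if the machine halts and $\Val(s) = 1$ if it
does not.
\end{theorem}

\paragraph{Warps and regions.}

A \emph{warp} is an increasing bijection $\varphi : \Real \to \Real$ such
that $\varphi(0) = 0$ and $\varphi(x+1) = \varphi(x)+1$ for all~$x$. We put
$\|\varphi\| = \sup_x |\varphi(x) - x|$. A \emph{timed state} is a pair
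$(s,t)$ of a state $s = (\ell,\nu)$ and a time $t \geq 0$. The \emph{origin}
of a clock $c$ in it is $t - \nu(c)$. Waiting does not change origins, and a
reset moves the origin to the current time. We say that $\varphi$
\emph{relates} $(s,t)$ to $(s',t')$ if the locations agree,
$t' = \varphi(t)$, and $\varphi$ maps the origin of each clock in $(s,t)$ to
its origin in $(s',t')$.

\begin{lemma}[Warps preserve moves]
\label{lem:warp}
Let $\varphi$ relate $(s,t)$ to $(s',t')$, and let $u \geq t$. The move
$(u-t,a)$ is legal in $s$ if and only if the move $(\varphi(u)-t',a)$ is
legal in~$s'$. In that case $\varphi$ relates the resulting timed states.
\end{lemma}

Two states are in the same \emph{region} if they agree on the location, the
integer parts of the clocks, the set of clocks with integer values, and the
order of the fractional parts. By piecewise linear interpolation, this holds
exactly when some warp relates $(s,0)$ to $(s',0)$. There are at most
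$q = |L| \, n! \, 2^n (2k+2)^n$ regions~\cite{AD94}.

\section{Sampled region graph}
\label{sec:sampled}

\paragraph{Sampled prices.}

Fix integers $H, N \geq 1$ and write $\flN{t} = \fl{Nt}/N$. The
\emph{sampled price} $P^H_N$ is defined like $P^H$, with $t_i - t_{i-1}$
in~(\ref{eq:price}) replaced by $\flN{t_i} - \flN{t_{i-1}}$. We write
$\Val^H_N$ for its value. Sampling does not restrict the moves of either
player.

The price and the sampled price of a single play can be far apart, since a
play may visit expensive locations only around the sampling instants. The
two values are nevertheless close. Put
\[
B = (n+1)(H+1), \qquad \Delta = \frac{46\,W B^2}{\sqrt N}.
\]

\begin{theorem}[Correctness of sampling]
\label{thm:sampling}
For every state $s$ we have $\Val^H_N(s) \leq \Val^H(s) + \Delta$ and
$\Val^H(s) \leq \Val^H_N(s) + \Delta$. In particular, if one of the two
values is infinite then they are equal.
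\end{theorem}

The proof is given in Section~\ref{sec:coupling}.

\paragraph{The graph $\Gamma^H_N$.}

Consider the timed states $((\ell,\nu),t)$ with $t \leq H+k$. Call two of
them equivalent if they have the same location and their vectors
$N \cdot (\nu,t)$ agree on the integer parts, the set of integer
coordinates, and the order of the fractional parts. The vertices of the
\emph{sampled region graph} $\Gamma^H_N$ are the equivalence classes, each
owned by the owner of its location.

The \emph{targets} are the vertices with a final location and $t \leq H$.
For each legal move $(d,a)$ from a timed state with a non-final location
$\ell$ and time $t \leq H$, there is an edge between the corresponding
classes. It has the integer weight
\[
\pi(\ell)\big(\fl{N(t+d)} - \fl{Nt}\big) + N\pi(a).
\]
Among parallel edges we keep the best one for the owner of their source. A
vertex without outgoing edges receives a loop of weight~$0$. In the
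\emph{min-cost reachability game} on this graph, Min pays the total weight
up to the first visit to a target, and pays $\infty$ if there is no such
visit.

\begin{proposition}[The sampled game is finite]
\label{prop:finite}
The graph $\Gamma^H_N$ has at most
$|L|\,(n+1)!\,2^{n+1}(2N(H+k)+2)^{n+1}$ vertices, and it can be built in
time polynomial in this bound and~$|\Gamma|$. Its weights have absolute
value at most $NW(k+2)$. The value of the class of $(s,0)$ is
$N \cdot \Val^H_N(s)$.
\end{proposition}

\section{Coupling plays by online rounding}
\label{sec:coupling}

We compare the two values by playing a strategy for one payoff against an
opposing strategy for the other.

\begin{lemma}[Coupling]
\label{lem:coupling}
Let $\sigma$ be a strategy for one player, $\sigma'$ a strategy for the
other player, and $s$ a state. There are plays $\rho$ and $\rho'$ from~$s$,
consistent with $\sigma$ and $\sigma'$ respectively, such that $P^H(\rho)$
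and $P^H_N(\rho')$ are both $\infty$, or are both finite and differ by at
most~$\Delta$.
\end{lemma}

\begin{proof}
We build the two plays in lockstep, with the same actions. We maintain a
warp $\varphi$, initially the identity, that relates the current timed state
of $\rho$ to that of~$\rho'$. By Lemma~\ref{lem:warp}, one run can be
extended exactly when the other can. We write $t,t'$ for the times in
$\rho,\rho'$ before a move and $u,u'$ for the times after it.

If the current location belongs to the player of~$\sigma$, then $\rho$
\emph{leads} and its move is the one selected by~$\sigma$. Otherwise $\rho'$
leads and its move is selected by~$\sigma'$. We are free to choose the delay
in the other play. The move is \emph{copied} if we choose that delay so that
$u' = \varphi(u)$. This is always legal, by Lemma~\ref{lem:warp}.

\medskip\noindent\emph{Blocks.}
We divide the moves into consecutive blocks. Suppose that a block starts at
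times $t_0,t_0'$. Its \emph{deadline} $b$ is the least number greater than
$t_0$ that is congruent modulo~$1$ to $0$ or to the origin of some clock of
$\rho$ at the start of the block. Thus $b \leq \fl{t_0}+1$. Put
$b' = \varphi(b)$. The block ends with the first move for which $u \geq b$,
if there is one.

Before each move of the block, no integer and no current origin is congruent
to a point of $(t,b)$. For integers and old origins this follows from the
choice of~$b$. New origins lie in $[t_0,t]$, and $b \leq t_0+1$. Hence, for
any $u \in (t,b)$ and $u' \in (t',b')$, we may \emph{adjust} $\varphi$ as
follows. On $[t,b]$ we replace it by the piecewise linear function through
$(t,t')$, $(u,u')$ and $(b,b')$, and we make the corresponding change on all
integer translates of $[t,b]$. The result is a warp that still relates the
current timed states and maps $b$ to~$b'$. It also maps $u$ to~$u'$, so a
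move ending at $u$ in $\rho$ is legal exactly when the corresponding move
ending at $u'$ in $\rho'$ is. Its norm is at most
$\max(\|\varphi\|, |u'-u|)$.

At most $B$ blocks start at times $t_0 \leq H$. Indeed, their deadlines are
distinct and lie in $(0,H+1]$. Suppose that a deadline $b$ lies in $(j,j+1)$
for an integer~$j$. Then $t_0 \geq j$, and $b$ is congruent to the origin
$o \leq t_0$ of some clock~$c$, so $o \leq b-1 < j$. Thus $o$ is the largest
origin below $j$ that $c$ ever has in~$\rho$, and so $c$ and $j$
determine~$b$. Each interval $(j,j+1]$ therefore contains at most $n+1$
deadlines.

\medskip\noindent\emph{Rounding.}
For a move from a location $\ell$ write
\[
d = u-t, \qquad e = \flN{u'} - \flN{t'}, \qquad
v = (1, \pi(\ell)/W) \in \Real^2 .
\]
The move contributes $\pi(\ell)(e-d)$ to the difference between the sampled
price of $\rho'$ and the price of~$\rho$. Each block begins with a
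\emph{rounding phase}. During this phase we keep the sum $z = (z_1,z_2)$ of
the vectors $(e-d)v$ over its moves so far, and write $|z|$ for its
Euclidean norm.

A move with delay zero is copied and leaves $z$ unchanged. If the leader
reaches or passes its deadline ($b$ for $\rho$, and $b'$ for $\rho'$), the
phase ends just before that move. Otherwise we propose an end time for the
other play as follows.
\begin{enumerate}
\item[(i)] Suppose that $\rho$ leads, so that $d$ is given. Choose
  $e \in \{\flN{d}, \flN{d}+1/N\}$ to minimize $|z+(e-d)v|$. If $e > 0$,
  propose $u' = \flN{t'}+e$, which exceeds~$t'$. If $e = 0$, propose any
  $u' \in (t',b')$ with $\flN{u'} = \flN{t'}$.
\item[(ii)] Suppose that $\rho'$ leads, so that $e$ is given. If $e > 0$,
  propose $u = t+e$. If $e = 0$ and this is the $i$-th move of the block,
  propose $u \in (t,b)$ so close to $t$ that $|z|^2$ grows by at most
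  $2^{-i}/N$.
\end{enumerate}
If the proposed time is strictly before the deadline of its play, we adjust
$\varphi$ and make the move. Otherwise there is an \emph{overflow}: we
discard the proposal, and the phase ends just before this move. All moves of
the block after the rounding phase are copied. This completes the
construction.

\medskip\noindent\emph{The vector $z$ stays short.}
In case~(i), let $\theta = N(d - \flN{d})$, and give the two candidates for
$e$ the weights $1-\theta$ and~$\theta$. Their mean is~$d$, and their
variance is $\theta(1-\theta)/N^2 \leq d/N$. Since $|v|^2 \leq 2$, the
weighted mean of $|z+(e-d)v|^2$ is at most $|z|^2 + 2d/N$, and so is the
minimum. In case~(ii) with $e > 0$, the vector $z$ does not change. The
delays $d$ in the phase sum to at most~$1$. Hence throughout the phase
\[
|z| \leq \gamma, \qquad \text{where } \gamma = \sqrt{3/N} \geq 1/N .
\]

\medskip\noindent\emph{The warp stays close to the identity.}
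After any move of the rounding phase,
\[
u'-u = (t_0'-t_0) + z_1 + (u' - \flN{u'}) - (t_0' - \flN{t_0'}),
\]
so $|u'-u| \leq |t_0'-t_0| + 2\gamma$. Each block therefore increases
$\|\varphi\|$ by at most~$2\gamma$. During the first $B$ blocks we have
$\|\varphi\| \leq D$, where $D = 2B\gamma$.

\medskip\noindent\emph{The error in one block.}
Consider one of the first $B$ blocks. Its rounding phase contributes $Wz_2$
to the difference of prices, which is at most $W\gamma$ in absolute value.
Any single move has $|e-d| \leq 2D+1/N$. We use this bound for the first
move after the rounding phase and for the move that reaches the deadline.

Further moves exist only after an overflow. Let $t,t'$ and $u,u'$ be the
actual times before and after the overflowing move, which was copied. In
case~(i), the overflow gives
$b' \leq t' + (u-t) + 1/N \leq u + D + 1/N$. In case~(ii), it gives
$b \leq t + (u'-t') + 1/N \leq u' + D + 1/N$. In both cases
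\[
b-u \leq 2D + 1/N \qquad \text{and} \qquad b'-u' \leq 4D + 1/N .
\]
The further moves take place within $[u,b)$ in $\rho$ and within $[u',b')$
in~$\rho'$. Their numbers $d$ sum to at most $2D+1/N$, and their numbers $e$
sum to at most $4D+2/N$. The contribution of the whole block thus has
absolute value at most
\[
W\big(\gamma + 2(2D+1/N) + 6D + 3/N\big)
\leq W(10D+6\gamma) \leq 13\,WD .
\]

Every warp fixes~$H$, so $\rho$ reaches a final location by time $H$ exactly
when $\rho'$ does. If neither does, both payoffs are~$\infty$. Otherwise the
plays have at most $B$ blocks, and their payoffs differ by at most
$13\,WDB = 26\sqrt3\,WB^2/\sqrt N \leq \Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $\mu$ and $\chi$ be strategies for Min and Max.
Lemma~\ref{lem:coupling} with $\sigma = \mu$ and $\sigma' = \chi$ gives
\[
\inf_{\mu'} P^H_N(\rho(s,\mu',\chi)) \leq P^H_N(\rho')
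\leq P^H(\rho) + \Delta
\leq \sup_{\chi'} P^H(\rho(s,\mu,\chi')) + \Delta .
\]
Take the supremum over $\chi$ and the infimum over~$\mu$. By
Proposition~\ref{prop:det}, $\Val^H_N(s) \leq \Val^H(s)+\Delta$. The choice
$\sigma = \chi$, $\sigma' = \mu$ gives the other inequality.
\end{proof}

\section{Complexity}
\label{sec:complexity}

Brihaye, Geeraerts, Haddad and Monmege~\cite{BGHM17} proved that the values
of a finite min-cost reachability game with integer weights, including the
values $\pm\infty$, can be computed in time polynomial in the size of the
graph and the largest absolute weight.

\begin{theorem}[Complexity for a given horizon]
\label{thm:horizon}
Given a game $\Gamma$, a horizon $H$ and a rational $\eps \in (0,1/2]$, a
table of $\eps$-approximations of $\Val^H(s)$ for all states $s$ can be
computed in time polynomial in the input size and in $(nkHW/\eps)^{n}$.
\end{theorem}

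\begin{proof}
Put $N = \lceil (46\,WB^2/\eps)^2 \rceil$, so that $\Delta \leq \eps$. Build
$\Gamma^H_N$, solve it by~\cite{BGHM17}, and divide the values by~$N$. The
entry for $s$ is that of the class of $(s,0)$. Correctness follows from
Theorem~\ref{thm:sampling} and Proposition~\ref{prop:finite}, and the latter
also gives the running time.
\end{proof}

An exponential horizon suffices in all cases of Theorem~\ref{thm:main}.

\begin{lemma}[Sufficient horizons]
\label{lem:horizons}
If $\Gamma$ is positive, then $\Val = \Val^H$ for $H = qW(k+1)+1$, and
$\Val(s)$ is finite exactly when Min can force a visit to a final location
from~$s$. In an arbitrary game, if the durations of runs from $s$ are
bounded, then $\Val(s) = \Val^q(s)$.
\end{lemma}

For games without action prices the next lemma is due to~\cite{JT07}. Warps
give a short independent proof.

\begin{lemma}[Values for unit rates]
\label{lem:simple}
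Let $\Gamma$ be positive with all rates~$1$, and let $s = (\ell,\nu)$. Then
$\Val(s)$ has one of the forms $\infty$, $e$, or $e-\nu(c)$, where
$e \in \Int$ and $c \in C$. Any such formula that is valid at $s$ is valid
on the whole region of~$s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (c) follow from Theorem~\ref{thm:horizon} and
Lemma~\ref{lem:horizons}, because $q$, $k$, $W$ and $1/\eps$ are at most
exponential in the input size.

For~(b), choose in each region a state whose clock values are multiples of
$1/(n+1)$. By Lemma~\ref{lem:simple}, its value is $\infty$ or a multiple of
$1/(n+1)$, so part~(a) with $\eps = 1/(3n+3)$ determines it. The same lemma
then yields a formula for the region.

Deciding whether Min can force a visit to a final location is EXPTIME-hard
for two clocks~\cite{JT07}. In the games constructed there, one bounded
clock is never reset, so durations are bounded. Give all locations rate~$1$
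and all actions price~$0$. By Lemma~\ref{lem:horizons}, Min wins exactly
when the value is finite. This proves hardness in all three cases.
\end{proof}

If the number of clocks is fixed and $k$ and $W$ are written in unary, the
running time is polynomial in the input size and~$1/\eps$.

Parts (a) and (c) cannot be made exact. Comparing the value with a threshold
is undecidable for time-bounded games with non-negative prices~\cite{GOVW}.
Given such a game with time bound~$H$, use one more clock and a new location
of rate~$0$ to postpone termination until time exactly~$H$, and then add $1$
to every rate. The new game is positive, and its value is larger by
exactly~$H$.

\section{Inapproximability}
\label{sec:inapprox}

\paragraph{Interval programs.}

An \emph{interval program} is a finite flowchart whose variables range over
$[0,1]$ and are all initially~$1$. It has the following instructions.
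\begin{itemize}
\setlength{\itemsep}{0ex}
\item The assignments $x := 0$ and $x := x'$, for distinct variables $x$
  and~$x'$.
\item ``Max picks $y \in (x,x')$'', for a variable $y$ other than $x$
  and~$x'$, executed only when $x < x'$.
\item ``Pay $x'-x$'', executed only when $x \leq x'$. Here $x$ may be the
  constant~$0$.
\item A branch on a comparison of a variable with another variable or
  with~$0$.
\item A branch chosen by Min.
\item ``Stop''.
\end{itemize}
The price of an execution is the sum of its payments if it stops, and
$\infty$ otherwise.

\begin{lemma}[From programs to timed automata]
\label{lem:programs}
From an interval program with $v$ variables one can compute a game with
$v+1$ clocks, rates in $\{0,1\}$ and action prices~$0$, and a state with all
clocks zero whose value equals that of the program.
\end{lemma}

\paragraph{The program for a two-counter machine.}

Let $\mathcal M$ be a deterministic two-counter machine, started with both
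counters zero. Each instruction increments a counter, or tests a counter for
zero and decrements it if it is not zero, or halts. It is undecidable
whether $\mathcal M$ halts~\cite{Min67}.

In our program Min has a debt~$d$, initially~$1$, which she can pay in order
to stop. She can instead ask Max to simulate~$\mathcal M$, and the debt is
cancelled if the simulation halts. The simulation requires Max to bisect
intervals. If he bisects one badly, Min can settle part of the debt at a
discount and start again. That part may be tiny, but starting again costs
nothing.

The program has nine variables: $d,m,r_0,r_1,r_2,i,j,p,y$. It uses two
macros.

\begin{quote}
$\Step(x)$: Max picks $y \in (x,d)$. Then Min chooses one of three branches.
\\[0.5ex]
\begin{tabular}{@{\quad}ll}
\emph{accept}: & $x := y$ and continue; \\
\emph{too short}: & pay $y-x$; \ $d := y$; \ start a new round; \\
\emph{too long}: & pay $d-y$ twice; \ $d := x$; \ start a new round.
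\end{tabular}

\medskip
$\Mul(r)$: \\
\hspace*{1em}$p := 0$; \ $i := 0$; \\
\hspace*{1em}while $i < r$ do \\
\hspace*{3em}$\Step(i)$; \ $j := 0$; \\
\hspace*{3em}while $j < m$ do $\{\,\Step(j);\ \Step(p)\,\}$; \\
\hspace*{1em}$r := p$.
\end{quote}
The last two branches of $\Step$ are called \emph{challenges}. The program
starts with a \emph{round}, which proceeds as follows.
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item If $d = 0$, or if Min chooses to quit, then pay $d$ and stop.
\item Set $m := 0$. Execute $\Step(m)$ twice, and then again for as long as
  Min chooses.
\item Set $r_0 := m$, $r_1 := m$, $r_2 := m$. Execute $\Mul(r_0)$.
\item Follow the control of $\mathcal M$ from its first instruction. For
  counter $\iota \in \{1,2\}$:
  \begin{itemize}
  \setlength{\itemsep}{0ex}
  \item to increment it, execute $\Mul(r_\iota)$ twice;
  \item to decrement it, execute $\Mul(r_0)$ twice and $\Mul(r_{3-\iota})$
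    twice;
  \item regard it as zero if and only if $r_\iota < r_0$.
  \end{itemize}
  On reaching the halting instruction, stop without further payment.
\end{enumerate}

\paragraph{Simulation with multiplicative errors.}

In a round that gets past its first line, $d > 0$ is constant until a
challenge. The other variables are assigned before they are used, and then
lie in $[0,d)$. Define the \emph{height} of $x \in [0,d)$ by
\[
h(x) = \log_2 \frac{d}{d-x}.
\]
Then $h(0) = 0$ and $h$ is increasing, so comparing variables amounts to
comparing their heights. The \emph{gain} of an accepted step is
$h(y)-h(x) = \log_2\big((d-x)/(d-y)\big)$. It is~$1$ when $y$ is the
midpoint of $(x,d)$.

\begin{lemma}[Multiplication of heights]
\label{lem:mul}
Let $K \geq 1$. Suppose that $\Mul(r)$ starts with $h(r) = \alpha \geq 1/K$
and $h(m) = \beta \geq 1/K$, and that all accepted steps have gains in
$[1/K,K]$. Then it makes finitely many steps, and $h(p)$ never exceeds
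$4K^3\alpha\beta$. If there is no challenge, then afterwards
\[
\alpha\beta/K^3 \leq h(r) \leq 4K^3\alpha\beta
\qquad \text{and} \qquad h(r) \geq 1/K .
\]
If moreover $\alpha$ and $\beta$ are integers and all gains are~$1$, then
afterwards $h(r) = \alpha\beta$.
\end{lemma}

\begin{proof}
The outer loop is entered at most $K\alpha+1 \leq 2K\alpha$ times. Each time,
the inner loop is entered at most $2K\beta$ times. Without a challenge,
these numbers are at least $\alpha/K$ and $\beta/K$ respectively, and both
are at least~$1$. Each completed inner iteration adds between $1/K$ and $K$
to~$h(p)$. This gives the bounds. In the last case the loops run exactly
$\alpha$ and $\beta$ times.
\end{proof}

For $\iota \in \{0,1,2\}$, let $e_\iota$ be one plus the number of completed
calls of $\Mul(r_\iota)$ in the current round. Let $n_1,n_2$ be the counters
of~$\mathcal M$. As long as all zero tests have been answered correctly,
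between simulated instructions we have
\[
e_\iota - e_0 = 2n_\iota - 1 \qquad (\iota = 1,2).
\]
This holds after line~3, and increments and decrements preserve it. Hence
$e_\iota \neq e_0$, and $n_\iota = 0$ exactly when $e_\iota < e_0$. The
simulation is therefore faithful provided that at each test
\begin{equation}
\label{eq:order}
e_\iota < e_\kappa \ \text{ implies } \ h(r_\iota) < h(r_\kappa)
\qquad \text{for all } \iota,\kappa \in \{0,1,2\}.
\end{equation}

\begin{lemma}[Non-halting machines]
\label{lem:nonhalt}
If $\mathcal M$ does not halt, then the program has value~$1$.
\end{lemma}

\begin{proof}
Min can quit at once and pay~$1$. Conversely, let Max always pick
$y = (x+d)/2$. The challenge ``too short'' then costs $y-x = d-y$, and the
challenge ``too long'' costs $2(d-y) = d-x$. In each case the payment equals
the decrease of~$d$. So at the start of every round, $d$ and the payments so
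far sum to~$1$.

All gains are~$1$, so after line~2 the height $h(m)$ is an integer
$\beta \geq 2$. By Lemma~\ref{lem:mul}, $h(r_\iota) = \beta^{e_\iota}$. Thus
(\ref{eq:order}) holds, and the halting instruction is never reached. Every
execution either stops in line~1, with total price~$1$, or has
price~$\infty$.
\end{proof}

\begin{lemma}[Halting machines]
\label{lem:halt}
If $\mathcal M$ halts, then the program has value~$0$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal M$ halts after $T$ instructions. Fix
$\lambda \in (0,1/2)$ and put
\[
K = 1/\lambda, \qquad E = 4K^3, \qquad G = 4T+1, \qquad
\Theta = E^G (E^{2G}+K)^{G+1}.
\]
Min plays as follows. She quits in line~1 exactly when $d \leq \lambda$. In
line~2 she continues until $h(m) > E^{2G}$. In $\Step(x)$ she answers ``too
short'' if $y-x < \lambda(d-x)$, answers ``too long'' if
$d-y < \lambda(d-x)$, and accepts otherwise.

\emph{Every round ends.}
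An accepted step has $(d-y)/(d-x) \in [\lambda,1-\lambda]$. Its gain lies in
$[1/K,K]$, because $-\log_2(1-\lambda) \geq \lambda$ and
$\log_2(1/\lambda) \leq 1/\lambda$. So unless there is a challenge, line~2
ends with $\beta = h(m) \in (E^{2G}, E^{2G}+K]$. By Lemma~\ref{lem:mul},
after at most $G$ multiplications we have
\[
E^{-G}\beta^{e_\iota} \leq h(r_\iota) \leq E^{G}\beta^{e_\iota}
\qquad (\iota = 0,1,2).
\]
Since $\beta > E^{2G}$, this implies~(\ref{eq:order}). Line~3 and the first
$T$ simulated instructions use at most $G$ multiplications. Hence the
simulation is faithful, and after finitely many steps the round ends with a
challenge or at the halting instruction. These bounds, together with the
bound on $h(p)$ in Lemma~\ref{lem:mul}, also show that every call
$\Step(x)$ has $h(x) \leq \Theta$. Equivalently, $d-x \geq 2^{-\Theta}d$.

\emph{Challenges are cheap and make progress.}
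The challenge ``too short'' decreases $d$ by
$d-y > (1-\lambda)(d-x) \geq (d-x)/2$, and it costs less than
$\lambda(d-x)$. The challenge ``too long'' decreases $d$ by $d-x$, and it
costs less than $2\lambda(d-x)$. In both cases the payment is at most
$2\lambda$ times the decrease of~$d$, and the decrease is at least
$2^{-\Theta-1}d$.

The number $\Theta$ is the same in all rounds. So after boundedly many
rounds the program has stopped, or $d \leq \lambda$ and Min quits. The
decreases of $d$ sum to at most~$1$, so the total price is at most
$2\lambda + \lambda$. Since $\lambda$ was arbitrary and all payments are
non-negative, the value is~$0$.
\end{proof}

Theorem~\ref{thm:inapprox} follows from Lemmas~\ref{lem:programs},
\ref{lem:nonhalt} and~\ref{lem:halt}. It excludes approximation within any
multiplicative factor, and within any additive error less than~$1/2$.
Together with Theorem~\ref{thm:main}, it classifies all sets of non-negative
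rates.

\begin{corollary}[Dichotomy for non-negative prices]
Let $\Pi \subseteq \Nat$, and consider the games with rates in $\Pi$ and
non-negative action prices. If $\Pi$ contains both $0$ and a positive
number, then no algorithm approximates their values. Otherwise their values
can be approximated in exponential time.
\end{corollary}

\begin{proof}
In the first case, multiply the rates in Theorem~\ref{thm:inapprox} by a
positive element of~$\Pi$. If $0 \notin \Pi$, apply
Theorem~\ref{thm:main}(a). If $\Pi = \{0\}$, then by Lemma~\ref{lem:warp}
the game reduces to a min-cost reachability game on its regions, and
\cite{BGHM17} applies.
\end{proof}

\section*{Appendix}

\subsection*{Proofs from Section~\ref{sec:games}}

\begin{proof}[\bf Proof of Proposition~\ref{prop:det} (Determinacy)]
The right-hand side is at most the left-hand side. For a real number~$x$,
every play with $Q < x$ is finite, so this objective is open. By the
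Gale--Stewart theorem~\cite{GS53}, either Min can ensure $Q < x$ or Max can
ensure $Q \geq x$. Hence no real number lies strictly between the two sides.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:warp} (Warps preserve moves)]
For reals $x,y$ and an integer~$i$, we have $x \bowtie y+i$ if and only if
$\varphi(x) \bowtie \varphi(y)+i$. Every condition in a guard, an invariant
or the clock bound has this form, where $x$ and $y$ are origins or the
current time. The warp maps $[t,u]$ onto $[t',\varphi(u)]$, so the same
conditions hold at corresponding instants of the two delays. A clock reset
by $a$ receives the origins $u$ and $\varphi(u)$, and other origins do not
change. Thus $\varphi$ also matches the origins after the move, and the
target invariant holds in both results or in neither.
\end{proof}

\subsection*{Proofs from Section~\ref{sec:sampled}}

\begin{proof}[\bf Proof of Proposition~\ref{prop:finite}
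(The sampled game is finite)]
Add a clock that is never reset, and multiply all constants by~$N$. Our
equivalence is the region equivalence of the resulting automaton, whose
$n+1$ clocks are bounded by $N(H+k)$. The bound on the vertices and the
construction of the edges are therefore those of~\cite{AD94}. Every delay is
at most~$k$, which gives the bound on the weights.

Region equivalence is a time-abstract bisimulation. So an edge can be
realized, with the same action, from every timed state in its source class.
The weight depends only on the action and the two classes. Either player can
thus follow in $\Gamma$ any strategy for the graph. A resulting play $\rho$
projects to a path of payoff $N \cdot P^H_N(\rho)$ in the graph with all
parallel edges present, and deleting the worse parallel edges does not change
values. Applying this to both players shows that the values agree.
\end{proof}

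\subsection*{Proofs from Section~\ref{sec:complexity}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:horizons} (Sufficient horizons)]
We always have $\Val \leq \Val^H$. Let $\Gamma$ be positive. If Min cannot
force a visit to a final location from~$s$, both values are~$\infty$. If she
can, an attractor strategy on the regions does so in at most $q$ moves, each
of price at most $W(k+1)$. Thus $\Val(s) \leq H-1$. The duration of a
terminating play is at most its price. So for $0 < \eps \leq 1$, a strategy
that ensures $P \leq \Val(s)+\eps$ also ensures $P^H = P$. Hence
$\Val^H(s) \leq \Val(s)$.

For the second claim, suppose that a finite run from $s$ has duration
$\tau \geq q$. Let $s_i$ be the state in which it first reaches time~$i$,
possibly in the middle of a delay, for $i = 0,\dots,q$. Two of these states,
$s_i$ and $s_j$ with $i < j$, lie in the same region. Let $\varphi$ relate
$(s_i,0)$ to $(s_j,0)$. By Lemma~\ref{lem:warp}, the part of the run after
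$s_i$ can be replayed from $s_j$, with duration
$\varphi(\tau-i) \geq \fl{\tau}-i$. Appending this to the part before $s_j$
gives a run from $s$ of duration at least $\fl{\tau}+1$. Repeating the
argument yields unbounded durations. So if durations from $s$ are bounded,
all finite runs from $s$ last less than~$q$, and $P^q = P$ on all plays
from~$s$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:simple} (Values for unit rates)]
Let $\varphi$ relate $(s,0)$ to $(s',0)$. By Lemma~\ref{lem:warp}, applying
$\varphi$ to all times is an isomorphism between the game trees from $s$ and
from~$s'$. A terminating play has price $t+I$, where $t$ is its duration and
the integer $I$ is the sum of its action prices. Its image has price
$\varphi(t)+I = \varphi(t+I)$. Hence
\[
\Val(s') = \varphi(\Val(s)), \qquad \text{where } \varphi(\infty) = \infty .
\]

Let $X$ be the set of all numbers $e$ and $e-\nu(c)$, for $e \in \Int$ and
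$c \in C$. If $\Val(s)$ were finite and outside~$X$, some warp would fix $X$
pointwise and move $\Val(s)$. Such a warp relates $(s,0)$ to itself, which
contradicts the displayed equation. Finally, if $s' = (\ell,\nu')$ is in the
region of~$s$, then a warp relating them maps $e$ to $e$, and $e-\nu(c)$ to
$e-\nu'(c)$. So the formula for $s$ also holds for~$s'$.
\end{proof}

\subsection*{Proofs from Section~\ref{sec:inapprox}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:programs}
(From programs to timed automata)]
We use a clock $z$ and a clock $c_x$ for each variable~$x$, with $k = 2$ and
trivial invariants. Between instructions we maintain $z = 0$ and
$c_x = 1-x$. Initially all clocks are zero, as required. The location
records the current instruction and the order, with ties, of the variables
and the constant~$0$.

A comparison is decided by the recorded order and is executed by one action
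with guard $z = 0$. A choice of Min is a location of Min whose actions have
guard $z = 0$. ``Stop'' is a final location.

Every other instruction takes one time unit. Let $x_1 \leq \dots \leq x_l$
be the variables that it does not overwrite. We use a chain of locations
with one action each. The first action has guard $z = 0$. It is followed,
for $\iota = 1,\dots,l$, by an action with guard $c_{x_\iota} = 1$ that
resets $c_{x_\iota}$. The last action has guard $z = 1$ and resets~$z$. Each
location in the chain has exactly one legal move, so its owner is
irrelevant. The action of $x_\iota$ occurs when $z = x_\iota$, so at the end
$c_{x_\iota} = 1-x_\iota$ again. All rates are $0$ unless stated otherwise.
We modify the chain according to the instruction.
\begin{itemize}
\item For $x := 0$, the first action also resets~$c_x$. For $x := x'$, the
  action of $x'$ also resets~$c_x$.
\item For ``pay $x'-x$'' with $x < x'$, the locations between the actions of
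  $x$ and of $x'$ have rate~$1$. The first action serves as the action of
  the constant~$0$. If $x = x'$, nothing is changed.
\item For ``Max picks $y \in (x,x')$'', Max first chooses the place of $y$
  in the order, by an action with guard $z = 0$. If he chooses $y = x_\iota$
  with $x < x_\iota < x'$, we use the chain for that assignment. Otherwise
  he chooses $\iota$ with $x \leq x_\iota < x_{\iota+1} \leq x'$. We then
  insert a location of Max after the action of~$x_\iota$. Its action has
  guard $c_{x_\iota} > 0 \wedge c_{x_{\iota+1}} < 1$ and resets~$c_y$. It
  can be taken exactly when $z \in (x_\iota,x_{\iota+1})$.
\end{itemize}

The clock of an overwritten variable is reset when $z$ equals the new value
of that variable, and it is at most $2$ until then. So the encoding is
restored at the end of the chain, and the new order is known. The players
have exactly the choices that they have in the program, and corresponding
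plays have equal prices.
\end{proof}

\end{document}
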